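# Transitive permutation groups of fixity three: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, computer-free proof of the theorems of Magaard and Waldecker on transitive groups with trivial four-point stabilizers: the general structure theorem and the classification of the simple and almost simple examples. The main tools are a transfer computation and one argument in the Weyl group. The proof also shows that the structure theorem, even as corrected in 2026, has exactly one exception.

## 1. Introduction

All groups are finite. A permutation group has *fixity 3* if all its four-point stabilizers are trivial but some three-point stabilizer is not.

We write PSL⁺ = PSL and PSL⁻ = PSU, and similarly for SL, GL and PGL, identifying the sign ε with ±1. Four-groups count as dihedral. A proper subgroup Y of X is *strongly embedded* if |Y| is even and |Y ∩ Yˣ| is odd for all x ∈ X∖Y. We write π(X) for the set of primes dividing |X|. An element is *real* if it is conjugate to its inverse.

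**Theorem A.** *Let G be transitive of degree n and fixity 3, with point stabilizer H. Then 3 divides |G|.*

*(1) If |H| is even, then one of the following holds.*

- *(a) G has cyclic Sylow 2-subgroups, and hence a normal 2-complement.*
- *(b) G has a self-centralizing four-group, and its Sylow 2-subgroups are dihedral or semidihedral.*
- *(c) n is odd and G has a strongly embedded subgroup.*
- *(d) n ≡ 2 (mod 4), and a subgroup of index 2 in G has a strongly embedded subgroup.*

*(2) If |H| is odd, then one of the following holds.*

- *(a) G has a regular normal subgroup.*
- *(b) G has a normal subgroup of index 3 that acts as a Frobenius group on each of its three orbits.*
- *(c) H is cyclic, and G has a semiregular normal subgroup M with G/M almost simple.*
- *(d) G ≅ PSL₂(7) × C₃, n = 24, and H is nonabelian of order 21.*

**Theorem B.** *The almost simple transitive groups of fixity 3 are exactly those in Tables 1 and 2.*

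*Table 1: H has even order.*

| G | H | n |
|---|---|---|
| A₅, S₅ | Sylow 2-subgroup | 15 |
| A₆ | A₅ | 6 |
| A₆ | S₄ | 15 |
| PSL₂(7) | S₄ | 7 |
| PSL₂(11) | A₅ | 11 |
| A₇ | PSL₂(7) | 15 |
| M₁₁ | M₁₀ | 11 |
| PΓL₂(2ᵖ), p prime | stabilizer of a projective point | 2ᵖ+1 |

*Table 2: H is cyclic of odd order, and of order prime to 6 if G is simple.*

| G | order of H | n |
|---|---|---|
| $\mathrm{PSL}_3^\varepsilon(q)$, (q,ε) ≠ (2,−) | (q²+εq+1)/(3,q−ε) | q³(q²−1)(q−ε) |
| $\mathrm{PGL}_3^\varepsilon(q)$, 2 < q ≡ ε (mod 3) | q²+εq+1 | q³(q²−1)(q−ε) |
| A₇ | 7 | 360 |
| A₈ ≅ PSL₄(2) | 7 | 2880 |
| PSL₄(3) | 13 | 2⁷·3⁶·5 |
| PSU₄(3) | 7 | 2⁷·3⁶·5 |
| PSL₄(5) | 31 | 2⁷·3²·5⁶·13 |
| M₂₂ | 7 | 2⁷·3²·5·11 |

### Previous work

Up to corrections, these are Theorems 1.1–1.3 of Magaard and Waldecker [MW]. Hähndel, Möller and Waldecker [HMW] repaired three lemmas of [MW], withdrew a false clause "4 does not divide |H|" from (1)(b), and restored S₅ of degree 15. Our tables also correct the stabilizer in M₁₁ and the degrees of PGL₃(q) and PGU₃(q), which are misprinted in the arXiv version of [MW].

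The only earlier proof that I know is [MW] together with [HMW]. It treats the simple groups family by family, using lists of maximal subgroups of the sporadic groups, tables for the exceptional groups, and GAP. It also imports:

- the classification of the simple groups of fixity 2 [MW2];
- the Pretzel–Schleiermacher theory of groups whose nonidentity elements fix three points or none (see [PS]);
- theorems of Fukushima, Rickman and Gerhardt on automorphisms with few fixed points.

### What is new

The proof below uses none of these imports, no result of [MW] or [HMW], and no computer calculation. Like the earlier proof, it depends on the classification of finite simple groups. The main simplifications are these.

1. The normalizer of a nontrivial three-point stabilizer is always transitive on the three points (Lemma 1). This gives 3 ∣ |G| at once. The earlier proof used induction and the classification of simple groups of order prime to 3.
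2. A transfer argument handles the prime 3 for all groups with odd stabilizers (Lemma 4).
3. For groups of Lie type, the odd case reduces to finding a self-centralizing subgroup of order 3 in the Weyl group (Proposition 5). This forces the Weyl group to be S₃ or S₄.

Case (2)(d) is also new. It is missing from the structure theorem in both [MW] and [HMW], and it cannot be omitted.

**Example.** Let G = {g ∈ GL₂(7) : det g is a square}/{±1} ≅ PSL₂(7) × C₃ act on the 24 pairs {±v} of nonzero vectors. A matrix fixes {±v} exactly when v is an eigenvector with eigenvalue ±1. Since −1 is not a square modulo 7, a matrix g ≠ ±1 of square determinant has at most one such eigenline. A line carries three pairs, so G has fixity 3.

The point stabilizer is isomorphic to the group of matrices $\left(\begin{smallmatrix}1&b\\0&d\end{smallmatrix}\right)$ with d ∈ {1,2,4}, which is nonabelian of order 21. There is no normal subgroup of order 24, and the normal subgroup of index 3 is transitive. So (2)(a)–(c) all fail.

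### Results quoted

We use elementary group theory, including transfer and the focal subgroup theorem. We use the odd order theorem and the list of finite simple groups, with their orders and outer automorphism groups [GLS]. The Tits group is counted as sporadic. For Theorem A we also need the following standard facts.

**(F)** [Hu, V.7–8] Suppose 1 < D < X and D ∩ Dˣ = 1 for all x ∈ X∖D. Then X is a Frobenius group: D has a nilpotent normal complement K, which is the Fitting subgroup of X. Moreover K = [K,D], |D| divides |K|−1, every element of X∖K is K-conjugate into D, and D has no nonabelian subgroup of order 21.

**(S)** [Hu, III.11.9, III.14.23] A 2-group with a self-centralizing four-group is dihedral or semidihedral (Suzuki).

**(T)** [MT, §§25–26] Let $L=\mathbf G^\sigma/Z$ be simple of Lie type in characteristic r. Here $\mathbf G$ is simply connected, Z is the centre of $\mathbf G^\sigma$, and σ induces an automorphism φ of the Weyl group W. Every r′-element of L lies in a *torus* $T=\mathbf T^\sigma/Z$, where $\mathbf T$ is a σ-stable maximal torus. The classes of such $\mathbf T$ correspond to the W-classes of elements wφ in the coset Wφ, and
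$$W_T:=N_{\mathbf G^\sigma}(\mathbf T)/\mathbf T^\sigma\cong C_W(w\varphi).$$

**(W)** Every element of W is real [Ca, Theorem C]. The centre of W has order 2, except in types $A_l$ (l ≥ 2), $D_l$ (l odd) and $E_6$. In those types φ is inner.

**(A)** Let L be simple of Lie type, and let x ∈ Aut(L) have odd prime order. Then $C_L(x)$ contains a group of Lie type, and so has even order, in each of these cases:

- x is not inner-diagonal [GLS, 4.9.1, 4.9.2, Table 4.7.3A];
- x is a semisimple inner-diagonal automorphism at which some root takes the value 1 [MT, Theorem 14.2].

**(Sp)** [At] Suppose x has prime order p ≥ 5 in a sporadic group L and $|N_L(\langle x\rangle):C_L(x)|$ divides 3. Then p = 7 and L is M₂₂, M₂₃, M₂₄, McL, He or J₄. The class 7A in these groups has centralizer order 7, 14, 42, 14, 1176 and 840, respectively.

The further classical results needed for Table 1 are stated in §7.

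## 2. Three-point stabilizers

Let G be transitive of fixity 3 on Ω, so that n = |Ω| ≥ 5, and let $H=G_\alpha$. Fix a three-element set Δ containing α whose pointwise stabilizer D is nontrivial. Let N be the setwise stabilizer of Δ.

**Lemma 1.** *We have $N=N_G(D)$, and $D\cap D^g=1$ for g ∉ N. The group N is transitive on Δ. In particular 3 divides |G|.*

*Proof.* Every nonidentity element of D has fixed set Δ. This gives the first two assertions.

Suppose N is intransitive on Δ. Then |N:D| ≤ 2, and $N_\beta=D$ for some β ∈ Δ. Let P ≠ 1 be a Sylow subgroup of D. Its normalizer in $G_\beta$ lies in $N_\beta=D$. So P is a Sylow subgroup of $G_\beta$, and hence of $G_\delta$ for every δ ∈ Δ.

If $\beta^g=\delta$, then Sylow's theorem in $G_\delta$ lets us choose g to normalize P. Thus $N_G(P)\le N$ is transitive on Δ, a contradiction. ∎

**Lemma 2.** *Suppose |H| is odd. Then |N:D| = 3. Either H = D, or H is a Frobenius group with complement D, and every nonidentity element of its kernel K fixes only α.*

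*Proof.* An element inducing a transposition on Δ would have even order and fix a point. So |N:D| = 3 and N ∩ H = D.

Suppose H ≠ D. By (F), H is a Frobenius group with complement D, and its kernel K is its Fitting subgroup. The same holds for any other choice of Δ containing α. So nonidentity elements of K fix at most two points.

Two commuting nonidentity elements of K preserve each other's fixed sets. Having odd order, they fix these sets pointwise. Since Z(K) ≠ 1, all nonidentity elements of K have the same fixed set, which is H-invariant.

If this set is {α,β} with β ≠ α, then $H=G_\beta$ and β ∈ Δ. An element of N taking α to β then normalizes H and permutes Δ cyclically. So H fixes Δ pointwise, a contradiction. ∎

## 3. Stabilizers of even order

As in [MW] and [HMW], we look at the orbits of a Sylow 2-subgroup.

**Lemma 3.** *Suppose |H| is even and a Sylow 2-subgroup S of G is not cyclic. Then one of the following holds.*

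- *(i) S contains a four-group V with $C_G(V)=V$.*
- *(ii) The union Γ of the nonregular S-orbits satisfies 1 ≤ |Γ| ≤ 3, and the kernel of S on Γ is S ∩ Alt(Ω).*

*Proof.* Suppose some four-group V ≤ S has two orbits of length 2. Each is fixed pointwise by an involution v ∈ V and is the only V-orbit of length 2 in Fix(v). So $C_G(V)$ preserves both orbits. It acts faithfully on their union, so it has order at most 4, and (i) holds.

If S itself has two orbits of length 2, then it acts faithfully on their union, and we may take V = S.

Next suppose S has a nonregular orbit O of length at least 4, with point stabilizer R. By parity, R and each of its nonidentity elements fix exactly two points of O. So |R| divides |O|−2, and R = ⟨t⟩ has order 2. As t fixes two points of O, the group $V=C_S(t)$ has order 4.

Since |S| ≥ 8, we have V = ⟨t,z⟩ for an involution z ∈ Z(S), and an element of $N_S(V)\setminus V$ conjugates t to tz. The fixed sets of t and tz in O are then two V-orbits of length 2, so (i) holds.

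In the remaining case Γ consists of fixed points of S and at most one orbit of length 2. It is nonempty because |H| is even. The kernel of S on Γ has index at most 2, so it is nontrivial and |Γ| ≤ 3. A noncyclic 2-group acts by even permutations on each regular orbit. This gives (ii). ∎

In case (ii) we have the following criterion.

> (∗) Let X ⊴ G have even order. Suppose X does not stabilize Γ, and every involution of S ∩ X has fixed set Γ. Then the setwise stabilizer $X_\Gamma$ is strongly embedded in X.

Indeed, by Sylow's theorem every involution of $X_\Gamma$ has fixed set Γ. So an involution in $X_\Gamma\cap (X_\Gamma)^x$ forces Γ = Γˣ.

**Proof of Theorem A(1).** If S is cyclic, then (a) holds by Burnside's theorem. In case (i) of Lemma 3, (b) holds by (S). Assume case (ii).

If n is even, then S fixes no point, so Γ is an orbit of length 2 and n ≡ 2 (mod 4). The group X = G ∩ Alt(Ω) has index 2 and even order. It does not stabilize Γ, since G = XS is transitive. So (∗) gives (d).

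If n is odd, we apply (∗) with X = G to get (c). We must show that every involution t ∈ S has fixed set Γ. Otherwise |Γ| = 3 and t fixes a single point γ. Some involution has fixed set Γ; choose a conjugate z of it that moves γ.

The involutions t and z are not conjugate, so some involution w commutes with both. Then w fixes γ, and the 2-group ⟨w,z⟩ has at least four points in nonregular orbits. This contradicts (ii). ∎

## 4. Odd pairs and transfer

For an abstract group G, call (G,D) an *odd pair* if D ≠ 1 is a subgroup of odd order and $N=N_G(D)$ satisfies
$$|N:D|=3,\qquad D\cap D^g=1\quad\text{for all } g\in G\setminus N .$$
By Lemmas 1 and 2, an action of fixity 3 with odd stabilizers gives an odd pair. In any odd pair,
$$N_G(X)\le N\quad\text{for all } 1\ne X\le D. \tag{1}$$
We use two consequences of (1) throughout.

- No nonidentity element of D is real or has a centralizer of even order.
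- If a prime p ≥ 5 divides |D|, then D contains a Sylow p-subgroup of G.

The existence of a normal subgroup of index 3 in the next lemma goes back to [PS].

**Lemma 4.** *Let (G,D) be an odd pair with |D| divisible by 3. Then one of the following holds.*

- *(i) G has a normal subgroup F of index 3 with F ∩ N = D.*
- *(ii) 9 does not divide |D|, and G = G₀D for a normal subgroup G₀ of index 3.*

*Proof.* **Case 1: elements of order 3 from distinct conjugates of D never commute.**

Let R be a 3-subgroup with Q = R ∩ D ≠ 1. If R ≰ N, choose $g\in N_R(R\cap N)\setminus N$. Then Q and $Q^g$ are normal in R ∩ N and intersect trivially. So they commute, a contradiction.

Thus R ≤ N and Q ⊴ R. The same commuting argument now shows that a 3-subgroup meets at most one conjugate of D nontrivially.

Choose a Sylow 3-subgroup P of G meeting D nontrivially. Then P ≤ N, and we can choose 1 ≠ z ∈ Z(P) ∩ D. Suppose u and $u^g$ lie in P. Both z and $z^g$ centralize $u^g$, so $\langle z,z^{gc}\rangle$ is a 3-group for some $c\in C_G(u^g)$. Hence gc ∈ N, and $u^{-1}u^g=[u,gc]\in D$.

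By the focal subgroup theorem, P ∩ G′ ≤ P ∩ D. So the map P → P/(P ∩ D) ≅ C₃ extends to a homomorphism on G. Its kernel F contains P ∩ D and all 3′-elements, but not P. Therefore F ∩ N = D.

**Case 2: there are commuting elements x ∈ D and $y\in D^g\ne D$ of order 3.**

Put E = ⟨x,y⟩ ≅ C₃ × C₃. The group $C_G(E)$ lies in $N\cap N^g$, which embeds in $N/D\times N^g/D^g$. So $C_G(E)=E$.

Suppose 9 divides |D|. Then E is not a Sylow subgroup of N, so some 3-element of N∖E normalizes E. It preserves E ∩ D = ⟨x⟩, so it induces on E a transvection fixing x. Symmetrically, some element induces a transvection fixing y. These generate SL₂(3), which contains −1. Then x is real, a contradiction. Hence 9 does not divide |D|.

It follows that $c=|C_G(x)|/9$ is an integer prime to 3. Let P be a Sylow 3-subgroup of G containing E, and let Φ be its Frattini subgroup. For $u\in x^G\cap P$, the class $u^P$ has at least |P|/9 elements and lies in uΦ. Since P is not cyclic, we get $P/\Phi\cong\mathbb F_3^2$ and $u^P=u\Phi$.

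So $x^G\cap P$ is the full preimage of a subset A of $\mathbb F_3^2$. Since x is not real, A ∩ (−A) = ∅.

Let τ: G → P/Φ be the transfer. As x³ = 1, only the cosets Ph fixed by x contribute to τ(x), and Ph contributes hxh⁻¹Φ. Each a ∈ A arises from exactly $|C_G(x)||\Phi|/|P|=c$ cosets. Therefore
$$\tau(x)=c\sum_{a\in A}a,\qquad c|A|\equiv|G:P|\not\equiv0\pmod 3 .$$

Thus |A| is 1, 2 or 4. In the first two cases the sum is nonzero because A ∩ (−A) = ∅. In the third, A = {a, b, ±(a+b), ±(a−b)} for a basis a, b and some choice of the two signs. The last two vectors add up to ±a or ±b, so again the sum is nonzero.

Hence τ(x) ≠ 0, and x lies outside a normal subgroup of index 3. This gives (ii). ∎

## 5. Almost simple odd pairs

Let Π(X) be the set of primes p ∈ π(X) such that every nontrivial p-subgroup of X has a normalizer of odd order. By the Frattini argument,
$$\Pi(X)\cap\pi(Y)\subseteq\Pi(Y)\quad\text{for every section } Y \text{ of } X. \tag{2}$$

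Using the centre of the Weyl group to produce normalizers of even order is a standard device. For the related problem of odd Sylow normalizers, see [GNT].

**Proposition 5.** *Let (L,D) be an odd pair with L nonabelian simple. Then D is cyclic of order prime to 6, and (L,|D|) appears in Table 2. Moreover Π(L) = π(D), except that Π(M₂₂) = {7,11}.*

*Proof.* By Lemma 4, |D| is prime to 6. So D is a Hall subgroup of L, and π(D) ⊆ Π(L).

**Alternating and sporadic groups.** Let p be the least prime dividing |D|. Every element x of order p is conjugate into D. So $|C_L(x)|$ is odd, and $|N_L(\langle x\rangle):C_L(x)|$ divides both p−1 and 3|D|. This index therefore divides 3.

For a p-cycle in $A_m$, the index is (p−1)/2 if m ≤ p+1, and p−1 otherwise. So p = 7, m ∈ {7,8} and |D| = 7.

If L is sporadic, (Sp) gives L = M₂₂ and p = 7. The Sylow 11-normalizer in M₂₂ has order 55, and 5 does not divide |N|. So |D| = 7.

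These three groups have real elements of orders 2, 3 and 5, which gives the assertion about Π(L).

**Lie type, with the characteristic r dividing |D|.** Here D contains a Sylow r-subgroup U. By (1), N contains every proper parabolic subgroup containing U. These generate L unless L has Lie rank 1. As r ≥ 5, L is PSL₂(q) or PSU₃(q).

So N is the Borel subgroup UT, where T is cyclic of order (q−1)/2 or (q²−1)/(3,q+1). Since $|N_L(T)|$ is even, (1) gives T ∩ D = 1. Hence |T| divides 3. Thus L = PSL₂(7) ≅ PSL₃(2) and |D| = 7. This pair also belongs to the next case, with r = 2.

**Lie type, with r not dividing |D|.** Let p ∈ π(D), and let T be a torus containing an element of D of order p. Then T ≤ N, so $O_p(T)\le D$. By (1), N contains the whole extension $T.W_T$ described in (T).

In particular $|W_T|$ is odd, so Z(W) = 1. By (W), the type is $A_l$ (l ≥ 2), $D_l$ (l ≥ 5 odd) or $E_6$, and φ is inner. The groups $C_W(w\varphi)$ are therefore exactly the centralizers of elements of W. In particular W itself is a section of L.

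All elements of W are real, so Π(W) is empty. By (2), |W| is prime to |D|. But $W_T\cong C_W(v)$ for some v ∈ W, and $|W_T|$ divides 3|D|. Hence
$$|C_W(v)|=3 .$$
So ⟨v⟩ is a self-centralizing Sylow 3-subgroup of W. Then W cannot contain S₅, where a 3-cycle commutes with a transposition. Thus W is S₃ or S₄, and v is a 3-cycle.

It follows that $L=\mathrm{PSL}_m^\varepsilon(q)$ with m = 3 or 4, and that T is cyclic of order
$$\frac{q^2+\varepsilon q+1}{(3,q-\varepsilon)}\qquad\text{or}\qquad\frac{q^3-\varepsilon}{(4,q-\varepsilon)},$$
respectively. Since 9 does not divide |N|, the order of T is prime to 3, and so T ≤ D.

If m = 4, then T contains the images of the matrices diag(λ,λ,λ,λ⁻³) with $\lambda^{q-\varepsilon}=1$. These centralize a subgroup $\mathrm{SL}_3^\varepsilon(q)$ of L, which has even order. So they must be scalar, that is, q−ε divides 4. This leaves PSL₄(2), PSL₄(3), PSL₄(5) and PSU₄(3).

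In all the surviving cases, the formula for |L| shows that T is a Hall subgroup. Since p ∈ π(D) was arbitrary, π(D) = π(T). Hence D = T.

Finally let s ∈ Π(L). Then s ≠ r, because the Borel subgroups of these groups have even order. So s divides the order of a torus T₁ with $|W_{T_1}|$ odd. In S₃ and S₄ only the 3-cycles have centralizers of odd order. Thus T₁ is conjugate to D, and s ∈ π(D). ∎

A *Singer torus* of $\mathrm{PGL}_3^\varepsilon(q)$ is a torus corresponding to a 3-cycle. It is cyclic of order q²+εq+1.

**Proposition 6.** *Let (G,D) be an odd pair, where G is almost simple with socle L ≠ G. Then $G=\mathrm{PGL}_3^\varepsilon(q)$ with q ≡ ε (mod 3), and D is a Singer torus.*

*Proof.* We first prove the following claim. Its case p = 3 is closely related to a theorem of Gerhardt [Ge].

> *Claim.* If x ∈ D∖L has prime order p, then x is inner-diagonal and p divides |L|. If p = 3, then $L\langle x\rangle=\mathrm{PGL}_3^\varepsilon(q)$ and D contains a Singer torus.

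Since p is odd and divides |Out(L)|, the group L is of Lie type. By (A), x is inner-diagonal. So x is semisimple, p divides |L|, and the type is $A_l$ with p ∣ l+1, or $E_6$.

Let p = 3. Every root takes a cube root of unity as its value at x. By (A), this value is never 1. If a, b, c were simple roots spanning a subsystem A₃, then
$$1,\quad a(x),\quad (a+b)(x),\quad (a+b+c)(x)$$
would be four distinct cube roots of unity. So the type is A₂, and $L\langle x\rangle=\mathrm{PGL}_3^\varepsilon(q)$ with q ≡ ε (mod 3).

A matrix in $\mathrm{GL}_3^\varepsilon(q)$ representing x has eigenvalues λ, λω, λω², where ω has order 3. Its determinant is λ³, so $\lambda^{3(q-\varepsilon)}=1$. Also $\lambda^{q-\varepsilon}\ne1$, since otherwise dividing the matrix by λ would give x ∈ L. Hence $\mu\mapsto\mu^{\varepsilon q}$ permutes the eigenvalues cyclically, and x lies in a Singer torus C.

Now C = ⟨x⟩ × (C ∩ L) ≤ N, and C ∩ L is nontrivial of order prime to 3. So C ≤ D, and the claim follows.

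The claim shows that D ∩ L ≠ 1, since D contains a Sylow p-subgroup of G for each p ≥ 5 in π(D). As L is not a Frobenius group, (F) gives N ∩ L ≠ D ∩ L. So (L, D ∩ L) is an odd pair, and Proposition 5 applies to it.

By the Frattini argument and (1), G = LN = LD. Thus |G/L| is odd. This forces $L=\mathrm{PSL}_3^\varepsilon(q)$, because Out(L) is a 2-group for the other simple groups in Table 2.

If a prime p ≥ 5 divided |G/L|, then G would contain a field automorphism of order p. It would be conjugate into D, contrary to the claim. So G/L is a 3-group.

Case (i) of Lemma 4 is impossible, since F would contain L whereas N ∩ L ≰ D. So 9 does not divide |D|, and G = L⟨x⟩ for some x ∈ D of order 3. Now |D| = 3|D ∩ L|, and the claim completes the proof. ∎

## 6. Stabilizers of odd order

**Proposition 7.** *For every odd pair (G,D), one of the following holds.*

- *(i) D has a normal complement in G.*
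- *(ii) G has a normal subgroup F of index 3 with F ∩ N = D.*
- *(iii) G has a nilpotent normal subgroup M with M ∩ N = 1, such that G/M is almost simple and (G/M, DM/M) is an odd pair.*
- *(iv) G ≅ PSL₂(7) × C₃, and D is nonabelian of order 21.*

*Proof.* Assume (ii) fails. Put G₀ = G if 3 does not divide |D|, and otherwise take G₀ from Lemma 4(ii). Then G = G₀D, and D₀ = D ∩ G₀ has order prime to 6. If D₀ = 1, then (i) holds.

So assume D₀ ≠ 1. Then (G₀,D₀) is an odd pair with normalizer N₀ = N ∩ G₀, and D₀ is a Hall π-subgroup for π = π(D₀). Put $M=O_{\pi'}(G_0)$, and use bars for images modulo M.

Suppose g ∈ G₀ and $\bar D_0\cap\bar D_0^{\,g}\ne1$. Then some x ∈ D₀ of prime order has $x^g\in MD_0$. By Sylow's theorem, $x^{gm}\in D_0$ for some m ∈ M, so gm ∈ N₀. Thus
$$\bar D_0\cap\bar D_0^{\,g}=1\quad\text{whenever }\bar g\in\bar G_0\setminus\bar N_0. \tag{3}$$

If M ∩ N ≠ 1, then $\bar N_0=\bar D_0$. Since $\bar G_0$ has no nontrivial normal π′-subgroup, (3) and (F) force $\bar G_0=\bar D_0$. Then M is a normal complement to D, and (i) holds.

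Now let M ∩ N = 1. By (F), either M = 1 or MD is a Frobenius group with kernel M. So M is nilpotent, and every element of MD∖M is M-conjugate into D. As in the proof of (3), it follows that $(\bar G,\bar D)$ is an odd pair. So is $(\bar G_0,\bar D_0)$. Also $\bar G_0\ne\bar N_0$, since otherwise F = MD would satisfy (ii).

Every nontrivial normal subgroup Y of $\bar G_0$ has order divisible by a prime in π, so it meets $\bar D_0$ nontrivially. No such Y lies in $\bar N_0$, for then $Y\cap\bar D_0=O_\pi(Y)$ would be normal in $\bar G_0$, contrary to (1). But $C_{\bar G_0}(Y)$ is normal and does lie in $\bar N_0$, so it is trivial.

Hence a minimal normal subgroup L of $\bar G_0$ is a direct product of nonabelian simple groups and has trivial centralizer. Each factor meets $\bar D_0$ nontrivially, so its centralizer has odd order. There is therefore only one factor, and $\bar G_0$ is almost simple. As 3 does not divide |D₀|, Proposition 6 gives $\bar G_0=L$.

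If $\bar G$ is almost simple, then (iii) holds. Otherwise $\bar G=L\times\langle z\rangle$ with z of order 3, and $\bar D$ contains an element az with a ∈ L of order 3. Then $C_L(a)=C_L(az)\le\bar N_0$, so ⟨a⟩ is a Sylow 3-subgroup of L.

The only simple groups in Table 2 whose order is not divisible by 9 are among the groups $\mathrm{PSL}_3^\varepsilon(q)$ with q ≡ −ε (mod 3). There a lies in a cyclic torus of order q²−1. So q²−1 divides $|\bar N_0|=3(q^2+\varepsilon q+1)$. Since q²−1 is prime to q²+εq+1, we get q = 2.

Thus L ≅ PSL₂(7), and $D\cong\langle\bar D_0,az\rangle$ is nonabelian of order 21. By (F), M = 1. This is (iv). ∎

**Proof of Theorem A(2).** Apply Proposition 7 to the odd pair from §2. In case (ii), F is a Frobenius group with complement D, by (F).

If H = D, then cases (i)–(iv) give (a)–(d), respectively. In case (iii), D is cyclic by Propositions 5 and 6.

Otherwise H = KD as in Lemma 2, and we show that (a) holds. Since $N_G(X)\le H$ for all 1 ≠ X ≤ K, the group K is a Hall subgroup of G, and π(K) ⊆ Π(G). If M is any nilpotent normal subgroup of G, then K ∩ M is a Hall subgroup of M. It is therefore normal in G, and so trivial because it fixes α.

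In case (ii), K = [K,D] lies in F and has order prime to |D|. So K lies in the nilpotent kernel of F, a contradiction.

In cases (iii) and (iv), K embeds in G/M, where M = 1 in case (iv). Let L be the nonabelian simple normal subgroup of G/M. Its index divides |D|, so |K| divides |L|. By (2), π(K) ⊆ Π(L)∖π(D). Proposition 5 now gives L = M₂₂, |K| = 11 and |D| = 7. But |D| divides |K|−1, a contradiction.

So D has a normal complement X. Then X is transitive with point stabilizer K, and by Lemma 2 it is a Frobenius group on Ω. Its kernel is a regular normal subgroup of G. ∎

This completes the proof of Theorem A.

## 7. Proof of Theorem B

Let G be almost simple and transitive of fixity 3, with socle L.

Suppose |H| is odd. If H ≠ D, the proof just given produces a nontrivial nilpotent normal subgroup of G, which is impossible. So H = D, and Propositions 5 and 6 give Table 2.

From now on |H| is even. We use the following classical results.

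- A nonabelian simple group with a strongly embedded subgroup is PSL₂(q), Sz(q) or PSU₃(q), with q ≥ 4 even [Be].
- A Sylow 2-subgroup of a nonabelian simple group is neither cyclic nor generalized quaternion [BS]. If it is dihedral, the group is A₇ or PSL₂(q) with q odd [GW]. If it is semidihedral, the group is M₁₁ or $\mathrm{PSL}_3^\varepsilon(q)$ with q ≡ −ε (mod 4) [ABG]. Each of these groups has one class of involutions.
- Dickson's list of the subgroups of PSL₂(q) [Hu, II.8.27], and the maximal subgroups of the few small groups named below [At].

Note that L fixes no point. Being perfect, it therefore stabilizes no nonempty set of at most three points.

First let L = A₅. By Lemma 1, 3|D| divides |N|. Since L ≰ N, neither 9 nor 15 divides |N|. So D is a 2-group, n is odd, and n ∈ {5,15}. The group A₅ has fixity 2 on five points. The other three actions are in Table 1, as S₅ ≅ PΓL₂(4).

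Now assume L ≠ A₅, and apply Lemma 3.

### Case (ii) of Lemma 3

The group U = S ∩ L lies in Alt(Ω), so its nonidentity elements have fixed set Γ. By (∗), L is one of Bender's groups. Its Borel subgroup $N_L(U)=UT$ is maximal and stabilizes Γ. Here T is cyclic of odd order greater than 3, so the kernel T₀ of T on Γ is nontrivial.

Choose $w\in N_L(T)$ with $L=\langle U,U^w\rangle$. Then T₀ fixes Γ and $\Gamma^w$ pointwise. These sets are disjoint because L fixes no point. Hence |Γ| = 1, and the action is the natural one on the cosets of $N_G(U)$.

In PSU₃(q), a nonidentity element fixes the q+1 ≥ 5 isotropic points of a nondegenerate line, so this group is excluded. The natural actions of PSL₂(q) and Sz(q) have fixity 2, so G contains a nontrivial field automorphism. One with fixed field of order q₀ fixes q₀+1 or q₀²+1 points, respectively.

Thus L = PSL₂(q), and every nontrivial field automorphism in G has q₀ = 2. This means that G = PΓL₂(2ᵖ) with p prime.

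### Case (i) of Lemma 3

Now S is dihedral or semidihedral, and hence so is S ∩ L. Put J = H ∩ L, and let i(J) be the number of involutions in J. On each L-orbit, an involution t ∈ L has
$$f=|C_L(t)|\,\frac{i(J)}{|J|}=\sum_u|C_L(u):C_J(u)| \tag{4}$$
fixed points, where u runs over representatives of the J-classes of involutions.

**The groups L = PSL₂(q), q ≥ 7 odd.** A field automorphism of odd order centralizes a Sylow 2-subgroup of Aut(L). Since G ⊴ Aut(L) and $C_G(V)=V$, it follows that G/L is a 2-group. If n is even, no involution fixes exactly three points, so |D| is odd. Hence
$$n\text{ even}\ \Longrightarrow\ D\le L. \tag{5}$$

Suppose |J| is odd. Then n is even and D ≤ L. The group N ∩ L is transitive on Δ and induces no transposition, so (L,D) is an odd pair. Proposition 5 gives q = 7 and |D| = 7. Then J ≤ N ∩ L, so J = D. An involution s ∈ H is outer and has $|C_L(s)|=6$. It therefore fixes at least six points, a contradiction.

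So |J| is even. We have $|C_L(t)|=q-\delta\ge8$, where δ = ±1 and q ≡ δ (mod 4). Let r be the characteristic. By Dickson's list there are four cases.

1. *J is dihedral.* Then i(J)/|J| ≥ 1/2, so f ≥ 4, which is impossible.

2. *J is PSL₂(q₀) or PGL₂(q₀) for a proper subfield of order q₀ ≥ 5.* An element y ∈ J of order r fixes at least $|C_L(y):C_J(y)|=q/q_0\ge5$ points, which is impossible.

3. *J = R ⋊ C, with R a possibly trivial r-group and C cyclic of order dividing (q−δ)/2.* Then f = (q−δ)/|C|, so f = 2 and |C| = (q−δ)/2. Thus L is transitive and n is even. If R ≠ 1, then C acts irreducibly on the Sylow r-subgroup containing R. So J is a full torus or a Borel subgroup. In both actions L has fixity 2, contrary to (5).

4. *J is A₄, S₄ or A₅.* Then i(J)/|J| is 1/4, 3/8 or 1/4. So f ≥ 2, L is transitive, and q ≤ 13, with q ≤ 9 if J = S₄.

   If J = A₄, its elements of order 3 fix 2, 6, 4, 4 points for q = 7, 9, 11, 13. So q = 7, n = 14, and L has fixity 2, contrary to (5).

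   This leaves (q,J) = (7,S₄), (9,S₄), (9,A₅), (11,A₅). Since G = LH preserves the L-class of J, either G = L or G = S₆ [At]. But S₆ contains C₂³, whereas S does not. So G = L, as in Table 1.

**The remaining groups.** If S ∩ L is semidihedral, then S ≤ L. In $\mathrm{PSL}_3^\varepsilon(q)$ a four-group is diagonalizable, so it is centralized by a torus of order (q−ε)²/(3,q−ε). As $C_G(V)=V$, only PSL₃(3) survives from this family.

The outer automorphism groups of M₁₁ and PSL₃(3) are 2-groups, and S₇ contains C₂³. So G = L is A₇, M₁₁ or PSL₃(3). In each case $|C_G(t)|=3|S|$.

*Suppose n is even.* Then Fix(t) is a pair. An element y of order 3 in $C_G(t)$ fixes this pair pointwise. It fixes no third point, since t would fix that point too. So n ≡ 2 (mod 3). Every element of order 3 therefore fixes exactly two points, and commuting elements of order 3 fix the same two.

In A₇, y is a 3-cycle, and chains of commuting 3-cycles join it to all 3-cycles. In PSL₃(3), y is a transvection, and chains of commuting transvections join it to all elementary matrices in a suitable basis. In M₁₁, the stabilizer of the pair contains both the maximal subgroup $C_G(t)\cong\mathrm{GL}_2(3)$ and a group of order 9. In each case G stabilizes the pair, a contradiction.

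*So n is odd.* We may take S ≤ H and t ∈ Z(S). In (4), the H-class of t contributes an odd number. If u lies in another H-class, then u is noncentral in every Sylow 2-subgroup of H containing it. So $C_H(u)$ has Sylow 2-subgroups of order 4, and u contributes a multiple of |S|/4.

Suppose such a u exists. Then the terms in (4) are 1 and 2, |S| = 8 and G = A₇. So H contains every 3-cycle that centralizes one of its involutions. We may assume ⟨(12)(34),(12)(56)⟩ ≤ S. Then H contains (567), (347) and (127), which generate A₇, a contradiction.

Thus H has one class of involutions. It is not solvable: otherwise a minimal normal subgroup of $H/O_{2'}(H)$ would have order at most 4 and contain all involutions of that quotient, whereas S has at least five.

The nonsolvable proper subgroups of odd index are A₆, S₅ and PSL₂(7) in A₇, and M₁₀ in M₁₁. There are none in PSL₃(3). The group S₅ has two classes of involutions, and a 3-cycle fixes four cosets of A₆. The two remaining cases are in Table 1.

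### All entries occur

The three-point stabilizers of PΓL₂(2ᵖ) are conjugate to its group of field automorphisms, whose nonidentity elements fix exactly three points.

For the other rows of Table 1, an element x fixes $|C_G(x)|\,|x^G\cap H|/|H|$ points. Involutions of H fix three points, except in A₆ of degree 6, where they fix two. Elements of H of order 3 fix three points in A₆ and A₇, one in PSL₂(7), and two in PSL₂(11) and M₁₁. Elements of H of order 5 or 7 fix one point.

In Table 2, take H to be the torus found in §5, or a Sylow 7-subgroup in A₇ and M₂₂. Every nontrivial subgroup of H has normalizer H.3. For the tori this holds because nonidentity elements of H lift to matrices with distinct eigenvalues, so that the normalizer preserves the algebraic torus. For A₇ and M₂₂ the Sylow 7-normalizer has order 21. Since H is cyclic, (G,H) is an odd pair, and each nonidentity element of H fixes exactly three cosets of H. ∎
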